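\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\def\J{\mathcal{J}}\def\I{\mathcal{I}}
\def\Gal{\operatorname{Gal}}\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}
\def\sl{\mathfrak{sl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Isolated points on $X_1(n)$ from elliptic curves with a rational isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon, Hashimoto, Keller, Klagsbrun, Lowry-Duda, Morrison, Najman and Shukla conjectured that exactly four non-CM rational $j$-invariants arise from isolated points on the modular curves $X_1(n)$. This is known for points of odd degree and for prime power levels. We prove it unconditionally, in all levels and degrees, for elliptic curves with a rational isogeny. We deduce that it holds for every point whose degree is not divisible by $4$.
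\end{abstract}

\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth projective curve and let $x\in X$ be a closed point of degree $d$. The point $x$ is \emph{isolated} if it does not move in a linear system and no translate of a positive rank abelian subvariety of the Jacobian passes through $[x]$ inside the locus of effective divisor classes of degree $d$. We call $j\in\Q$ \emph{isolated} if it is the $j$-invariant of an isolated point on some $X_1(n)$. These points account for the torsion of elliptic curves that is not explained by a geometric family.

\begin{theorem}[Bourdon--Ejder--Liu--Odumodu--Viray \cite{BELOV}, 2019]
If Serre's uniformity question over $\Q$ has a positive answer, then only finitely many $j\in\Q$ are isolated.
\end{theorem}

Every CM $j$-invariant is isolated. After a large computation, Bourdon et al.\ \cite[Conjecture 4]{BHK} conjectured that for every non-CM elliptic curve $E/\Q$,
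\begin{equation}\label{E:Conj}
j(E)\text{ is isolated}\iff j(E)\in\J:=\left\{-\tfrac{140625}{8},\ \tfrac{351}{4},\ -7\cdot11^3,\ -7\cdot137^3\cdot2083^3\right\}.
\end{equation}
The conjecture has been proved for points of odd degree \cite{BGRW} and for prime power $n$ \cite{Ejder,BE}. Terao \cite{Terao} derived it from Zywina's conjectural classification of adelic Galois images \cite{ZyOpen}, which includes both Serre's uniformity conjecture and predictions about rational points on many curves of high genus. See \cite{Bourdon} for a recent account. Our main result needs no such hypothesis.

\begin{theorem}\label{T:main}
Let $E/\Q$ be a non-CM elliptic curve with a rational isogeny of prime degree. Then $j(E)$ is isolated if and only if $j(E)\in\J$.
\end{theorem}

As a consequence, we extend the odd degree classification of \cite{BGRW}.

\begin{theorem}\label{T:degree}
Let $x\in X_1(n)$ be a non-cuspidal, non-CM isolated point with $j(x)\in\Q$. If $4\nmid\deg x$, then $j(x)\in\J$.
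\end{theorem}

We do not prove \eqref{E:Conj} in full. The case left open is that of a point of degree divisible by $4$ coming from a curve with no rational isogeny. Both theorems are sharp.

\begin{example}\label{Ex}
In the order listed, the elements of $\J$ come from isolated points of degree $3$ on $X_1(21)$, of degree $9$ on $X_1(28)$, and of degrees $6$ and $18$ on $X_1(37)$; see \cite{BHK}. The first two have a rational $7$-isogeny and the last two have a rational $37$-isogeny.
\end{example}

As in \cite{BELOV,BGRW,BHK,Terao}, we push an isolated point down to a curve of small level. This requires control of entanglement between division fields. We obtain it from the theorem of Finnerty, Genao, Mayle and Rakvi \cite{FGMR} on adelic indices, together with rational points on fiber products determined by Genao, Mayle and Rouse \cite{GMR}. An index does not determine the Galois orbits on torsion points, and our work lies in finding these orbits, especially at the prime $2$. Section~\ref{S:Prelim} collects the tools, and Sections \ref{S:Main} and \ref{S:Degree} contain the proofs. The cited results rely on computer calculation, but we make no new use of it. Mordell--Weil groups of elliptic curves of small conductor are taken from \cite{Cremona}.

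\section{Preliminaries}\label{S:Prelim}

Fix a non-CM elliptic curve $E/\Q$ with discriminant $\Delta$. We write $a\sim b$ if $a/b\in\Q^{\times2}$. Let $G\subseteq\GL_2(\widehat\Z)$ be generated by $-I$ and the image of Galois, and let $G_\ell$ and $G(n)$ be its $\ell$-adic and mod $n$ images. Let $V=\prod_\ell V_\ell$ be the set of primitive vectors in the Tate module, with its invariant probability measure.

Each $v\in V$ gives a closed point $x_n(v)\in X_1(n)$. If $d(n)$ is the degree of $X_1(n)\to X(1)$, then $\deg x_n(v)/d(n)$ is the proportion of the points of order $n$ that lie in $Gv\bmod n$. Let $1/\lambda(v)$ be the measure of $Gv$, and define $\lambda(v_\ell)$ similarly. Thus $\deg x_n(v)\ge d(n)/\lambda(v)$. The \emph{level} of $v$ is the least $m$ such that $Gv$ is a union of congruence classes modulo $m$ in $V$.

We use the following results.
\begin{enumerate}
\item[(A)] If $j(E)$ is isolated and $E$ has conductor at most $500000$, then $j(E)\in\J$ \cite[Theorem 2]{BHK}. The same holds if some $x_n(v)$ with $n$ a prime power is isolated \cite{BE}.
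\item[(B)] If $E$ has a rational isogeny of prime degree, then by \cite{FGMR} the index $i(E)$ of its adelic image lies in
\begin{align*}
\I=\{&2,4,6,8,10,12,16,20,24,30,32,36,40,48,54,60,72,80,84,96,108,112,\\
&120,128,144,160,182,192,200,216,220,224,240,288,300,336,360,384,\\
&480,504,576,768,864,1152,1200,1296,1536,2736\}.
\end{align*}
\item[(C)] The fiber product of $X_0(2)$ with each of $X_{S_4}(5)$, $X_{\rm ns}^+(5)$ and \texttt{9.27.0.1} has no non-cuspidal, non-CM rational point. The same holds for $X_0(3)\times X_{\rm ns}^+(5)$ and $X_0(5)\times\texttt{9.27.0.1}$. The curves $X_0(3)\times X_{S_4}(5)$ and $X_0(5)\times X_{\rm ns}^+(4)$ have two such points each, coming from curves of conductors $324$ and $14450$ \cite[Section 3]{GMR}. Here \texttt{9.27.0.1} parameterizes the curves that are surjective mod $3$ but not $3$-adically.
\item[(D)] If $E$ has a rational $3$-isogeny and its isogeny class contains no cyclic $9$-isogeny, then $G_3$ has level dividing $9$ and index at most $36$. The curves $X_{\rm sp}^+(9)$ and $X_{\rm sp}^+(49)$ have no non-cuspidal, non-CM rational points. See \cite{RSZB}.
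\item[(E)] Every non-cuspidal quadratic point on $X_1(18)$ is a fiber of the hyperelliptic map \cite{BBDN}. There is no non-cuspidal point of degree at most $2$ on $X_1(20)$ \cite{KM}. No elliptic curve over $\Q$ has a point of order $21$ over a quartic field \cite{GJN}.
\item[(F)] Let $\Q(3^\infty)$ be the compositum of all cubic fields. It contains every Galois extension whose group embeds in a power of the symmetric group $\mathfrak S_3$. The group $E(\Q(3^\infty))$ has no point of order $36$, and contains $\Z/4\Z\times\Z/28\Z$ only for two $j$-invariants, both of which occur in conductor $338$ \cite{DLNS}.
\end{enumerate}

An isolated point has degree at most the genus, by Riemann--Roch. For a subgroup $H\subseteq(\Z/n\Z)^\times$ containing $-1$, let $X_H(n)$ be the corresponding quotient of $X_1(n)$.

\begin{lemma}\label{L:Crit}
Suppose that $j(E)\notin\J$ and that $x_n(v)$ is isolated.
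\begin{enumerate}
\item[(a)] We have $\deg x_n(v)<d(n)/12$, and hence $\lambda(v)>12$.
\item[(b)] If the level of $v$ divides $m$, then $x_{\gcd(m,n)}(v)$ is isolated.
\item[(c)] If $Hv\subseteq Gv$ modulo $n$, then the image of $x_n(v)$ on $X_H(n)$ is isolated.
\item[(d)] The level of $v$ is not a prime power and does not divide $10$, $12$, $14$, $15$ or $18$.
\end{enumerate}
\end{lemma}

\begin{proof}
The genus of $X_1(n)$ is less than $d(n)/12$, which gives (a). In (b) and (c), the point $x_n(v)$ is the whole fiber above its image, so \cite[Theorem 4.3]{BELOV} applies. For (d), use (A) and (b). The only divisors of the listed numbers that give positive genus are $14$, $15$ and $18$, with genera $1$, $1$ and $2$. These are excluded by Mazur's torsion theorem and (E).
\end{proof}

Let $S=[G,G]$, let $S_\ell=[G_\ell,G_\ell]$ be its projection, and put $s_\ell=[\SL_2(\Z_\ell):S_\ell]$. The group $S$ is the image of $\Gal(\overline\Q/\Q^{\rm ab})$, and by \cite[Proposition 2.1]{ZyIndex},
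\[
i(E)=[\SL_2(\widehat\Z):S]=h\prod_\ell s_\ell,\qquad\text{where } h=\Big[\prod_\ell S_\ell:S\Big].
\]
The number $s_2$ is always even. If $\ell\ge5$ is surjective, then $\mathrm{PSL}_2(\F_\ell)$ is a composition factor of no other $G_p$, so $\SL_2(\Z_\ell)\subseteq S$ by Goursat's lemma and Serre's lifting lemma. Such primes affect neither $i(E)$, $\lambda(v)$ nor the level, and we discard them.

Write $\Gamma(\ell^k)$ for the kernel of reduction modulo $\ell^k$ in $\GL_2(\Z_\ell)$. Put $N_\ell=G\cap\GL_2(\Z_\ell)$ and $W_\ell=\{X\bmod\ell: I+\ell X\in G_\ell\}$. A subgroup of $\GL_2(\Z_\ell)$ is \emph{$\ell^k$-full} if its orbits on $V_\ell$ are unions of classes modulo $\ell^k$. Suppose that $\ell^k>2$ and that a closed subgroup contains elements $I+\ell^kX$, with $X\bmod\ell$ running over a space $W$ such that $Ww=\F_\ell^2$ for every $w\ne0$. Taking $\ell$th powers shows that the subgroup is $\ell^k$-full.

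\begin{lemma}\label{L:Borel}
Suppose that $E$ has a rational isogeny of odd prime degree $\ell$.
\begin{enumerate}
\item[(a)] The group $S_\ell$ is pro-$\ell$. Either $s_\ell=\ell^2-1$ and $S_\ell$ is $\ell$-full, or $\ell^2(\ell^2-1)\mid s_\ell$. If $s_\ell=\ell^2(\ell^2-1)$, then $S_\ell$ is $\ell^2$-full.
\item[(b)] Let $\ell=3$, and assume that the isogeny class contains no cyclic $9$-isogeny. Then $s_3\in\{8,72\}$, and every vector of $V_3$ is fixed by an element of $G_3$ of determinant $-1$. If $s_3=72$, then $E(\Q(3^\infty))$ has a point of order $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis in which $G(\ell)$ is upper triangular and complex conjugation is $c=\operatorname{diag}(1,-1)$. Let $e_{12}$ be the elementary matrix and put $u=I+e_{12}$. If $u\in G(\ell)$ and $W_\ell$ is not upper triangular, then conjugating by $c$ and $u$ shows that $W_\ell\supseteq\sl_2(\F_\ell)$. Commutators with $c$ and $u$ then show that $S_\ell$ is a Sylow pro-$\ell$ subgroup of $\SL_2(\Z_\ell)$.

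In all other cases $S_\ell\bmod\ell^2$ has order at most $\ell^2$, which proves (a). Indeed, if $G(\ell)$ is diagonal, then $S_\ell\bmod\ell^2$ consists of matrices $I+\ell X$ with $X$ off-diagonal. If $W_\ell$ is upper triangular, then $I+\ell W_\ell$ is central modulo $\langle I+\ell e_{12}\rangle$. In that quotient of $G(\ell^2)$ the Sylow $\ell$-subgroup is abelian, and the commutator subgroup has order at most $\ell$.

In (b), $G(3)$ is the whole Borel subgroup. By (D), $\Gamma(9)\subseteq G_3$ and $W_3$ contains a nonscalar matrix, so it contains $e_{12}$. Commutators with $c$ and $u$ show that $S_3$ contains $\Gamma(9)\cap\SL_2(\Z_3)$ and has order at least $9$ modulo $9$. Hence $s_3\in\{8,72\}$.

Let $P$ be the Sylow pro-$3$ subgroup of $G_3$. It is transitive on the lines that do not reduce to the kernel of the isogeny. It is also transitive on the remaining lines, since otherwise the $2$-group $G_3/P$ would fix one of their three classes modulo $9$. So the stabilizer of any line contains a Klein four-group, which gives the second assertion. If $s_3=72$, then $G(9)/\langle I+3e_{12}\rangle$ is an extension of a Klein four-group by an elementary abelian $3$-group, and so embeds in a power of $\mathfrak S_3$. Since $I+3e_{12}$ fixes a point of order $9$, (F) gives the last assertion.
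\end{proof}

When $E$ has no rational $2$-isogeny, choose $\omega\in G_2$ of order $3$. Let $k\ge1$ be the largest integer such that $G(2^k)$ normalizes $\langle\omega\rangle$, that is, lies in the normalizer of the nonsplit Cartan subgroup $C=(\Z[\omega]/2^k)^\times$.

\begin{lemma}\label{L:Two}
Suppose that $E$ has no rational $2$-isogeny.
\begin{enumerate}
\item[(a)] The group $S_2\cap\Gamma(2)$ is $2^k$-full. If $k=1$, then the elements of order $3$ in $G_2$ generate a group transitive on $V_2$.
\item[(b)] If $\Delta\sim1$, then $k=1$, $S_2$ is pro-$2$ and $12\mid s_2$. Otherwise $S_2$ contains all elements of order $3$ in $G_2$, and $s_2$ is a power of $2$ with $s_2\ge2^{2k-1}$.
\item[(c)] Let $k\ge2$. Then $\Delta<0$. The group $G(2^k)$ is the whole normalizer if and only if $s_2=2^{2k-1}$, and this holds unless $\Delta\sim-1$, or $k\ge3$ and $\Delta\sim-2$. When it holds, $G_2$ is transitive on $V_2$ and the orbits of $S_2\cap\Gamma(2)$ are stable under $-I$.
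\item[(d)] If $k\ge2$ and $\Delta\sim-1$, then $E[4]\subseteq E(\Q(3^\infty))$. If $k=1$ and $\Delta\sim-3$, then $G_2=\GL_2(\Z_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under conjugation by $\omega$ we have $M_2(\F_2)=\F_4\oplus M$, where $M$ is the irreducible space of $\F_4$-antilinear maps. By maximality of $k$, the element $\omega$ does not centralize the kernel of $G(2^{k+1})\to G(2^k)$. Its commutators with this kernel therefore give $I+2^kM$. Now $Mw=\F_2^2$ for $w\ne0$. When $k=1$, the squares of these commutators also generate $I+4\sl_2(\F_2)$ modulo $8$. This proves (a).

For $k\ge2$, complex conjugation fixes a primitive vector and has determinant $-1$, so it is not in $C$. Thus $\Delta<0$. The commutator subgroup of $G(2^k)$ is $\{z/\bar z:z\in C'\}$, where $C'=G(2^k)\cap C$. It lies in the norm one group $C^1$, which has index $2^{2k-1}$ in $\SL_2(\Z/2^k\Z)$. The map $z\mapsto z/\bar z$ identifies $C/\text{scalars}$ with $C^1$, and the norm identifies the largest elementary abelian $2$-quotients of $C/\text{scalars}$ and $(\Z/2^k\Z)^\times$. Hence the commutator subgroup is $C^1$ if and only if $\det$ is surjective on $C'$, if and only if $C'=C$. Failure of surjectivity forces $\sqrt\Delta\in\Q(\zeta_{2^k})$.

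Suppose that $C'=C$. Since $G_2$ contains $I+2^mM$ modulo $2^{m+1}$ for all $m\ge k$, it remains to see that $S_2$ contains the scalars $1+2^m$ modulo $2^{m+1}$. For $k\ge3$ this follows from the same norm argument applied to the centralizer of $\omega$. For $k=2$ it follows by taking commutators of $I+4M$ with complex conjugation and squaring. This proves (c).

If $\Delta\sim1$, then $S_2\bmod4\subseteq I+2M$, and (b) follows. In (d), the first hypothesis gives $G(4)\cong\mathfrak S_3\times\Z/2\Z$, and the second assertion is contained in \cite{DD}.
\end{proof}

\begin{lemma}\label{L:Irred}
Let $\ell\in\{3,7\}$, and suppose that $G(\ell)$ is irreducible of order prime to $\ell$. If $G(\ell)$ normalizes a split Cartan subgroup, or if $W_\ell$ contains a nonscalar matrix, then $G_\ell\cap\Gamma(\ell)$ is $\ell$-full.
\end{lemma}

\begin{proof}
Averaging an element of nonzero trace over $G(\ell)$ shows that $I\in W_\ell$. So if $W_\ell w\ne\F_\ell^2$, then $w$ and all its $G(\ell)$-translates are common eigenvectors of $W_\ell$. Thus $W_\ell$ consists of scalars or is a split Cartan algebra. Under our hypotheses, $G(\ell^2)$ then normalizes a split Cartan subgroup, contrary to (D).
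\end{proof}

The curves $y^2=x^3\pm1$ and $y^2=x^3\pm27$ have rank $0$, and their torsion points show that
\begin{equation}\label{E:Cube}
x^3+1\not\sim\pm1,\pm3\qquad\text{for } x\in\Q\setminus\{-1,0,2\}.
\end{equation}
On $X_0(9)$ we have $j=t^3(t^3-24)^3/(t^3-27)$ and $\Delta\sim t^3-27$. The values $t=0,-6$ are CM, and isogenies of odd degree preserve the square class of $\Delta$. Therefore
\begin{equation}\label{E:Nine}
\text{the isogeny class of $E$ contains a cyclic $9$-isogeny}\implies\Delta\not\sim\pm1,\pm3.
\end{equation}

Finally, suppose that $E$ has a rational point $T$ of order $2$. Write
\[
E:y^2=x(x^2+Ax+B),\qquad T=(0,0),\qquad B'=A^2-4B,\qquad r=B'/B.
\]
Then $\Delta\sim B'$, $B\sim r+4$ and $j(E)=256(r+1)^3/r$. Passing to $E'=E/\langle T\rangle$ exchanges the square classes of $B$ and $B'$. The cyclic subgroups of order $4$ containing $T$ are defined over $\Q(\sqrt B)$.

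Say that a vector in $V_2$ has \emph{type I} if it reduces to $T$, and \emph{type II} otherwise. In a basis whose first vector has type I, $S_2$ lies in the subgroup
\[
S^0=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z_2):2\mid b,\ 4\mid c\right\}
\]
of index $12$. Each type consists of two $S^0$-orbits, of measure at least $1/6$. The group $G$ permutes these through the character of $\Q(\sqrt B)$ for type I, and of $\Q(\sqrt{B'})$ for type II.

\begin{lemma}\label{L:Four}
If $B\not\sim\pm1$ and $BB'\not\sim\pm1$ for every rational point $T$ of order $2$, then $W_2\supseteq\sl_2(\F_2)$.
\end{lemma}

\begin{proof}
Let $B_1=B$, $B_2$, $B_3$ be the values of $B$ attached to the three points of order $2$. Over $L=\Q(E[2],\sqrt{-1})$, their square roots give the three nontrivial characters of $\sl_2(\F_2)/\F_2I$. Since $I\in W_2$, it suffices to show that no $B_i$ is a square in $L$. This is immediate for the rational points of order $2$. Otherwise $B_2$ and $B_3$ are conjugate in $\Q(\sqrt{B'})$ with norm $-BB'\not\sim1$, so none of $\pm B_2,\pm B_3$ is a square in that field.
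\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:Main}

By Example \ref{Ex}, only one implication remains. Assume that $E$ has a rational isogeny, that $j(E)\notin\J$, and that some $x_n(v)$ is isolated. In each case below we contradict Lemma \ref{L:Crit}. Restrictions on $i(E)$ always come from (B).

By (A), no twist of $E$ has conductor at most $500000$. This removes the finitely many $j$-invariants in (C) and (F). It also removes the curves with a cyclic isogeny of degree $11$, $15$, $17$, $21$ or $37$, which occur in conductors $121$, $50$, $14450$, $162$ and $1225$. By the theorems of Mazur and Kenku \cite{Mazur,Kenku}, the set of prime degrees of isogenies of $E$ is one of
\[
\{2\},\quad\{3\},\quad\{5\},\quad\{7\},\quad\{13\},\quad\{2,3\},\quad\{2,5\}.
\]
In particular, $12$ or $16$ divides $i(E)$.

We first exclude nonsurjective primes $p\ge5$ at which $G(p)$ is irreducible. Such a prime divides $s_p$.
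\begin{itemize}
\item $p\ge11$: The only possibility is $p=19$ and $i(E)=2736$. But then $G(19)$ normalizes a Cartan subgroup, so $s_{19}\ge342$ and $i(E)\ge12\cdot342$.
\item $p=7$: Here $56\mid s_7$ in the split case and $42\mid s_7$ in the nonsplit case. So $E$ has a $2$-isogeny, $i(E)=504$ and $S=S^0\times\SL_2(\Z_3)\times S_7$. The orbits of $S_7$ are the fibers of the norm $\F_{49}^\times\to\F_7^\times$, on which $G$ acts by $\pm\det$. Hence $\lambda(v)\le2\cdot6$.
\item $p=5$: By (B) and (C), $E$ has a $7$-isogeny and $i(E)=480$. So $h=1$, $s_2=2$, $s_3=1$ and $s_5=5$. The groups $S_2$, $S_3$ and $S_5$ are transitive, and the level is a power of $7$.
\end{itemize}
Similarly, if $E$ has a $13$-isogeny, or a $5$-isogeny with $s_5\ne24$, then Lemma \ref{L:Borel} gives $i(E)=336$ or $1200$. Again $h=1$, $s_2=2$ and $s_3=1$, so the level is a prime power. A $7$-isogeny forces $s_7=48$. Five cases remain.

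\subsection{An isogeny of degree $\ell\in\{5,7\}$ and no $2$-isogeny}
The $\ell$-full group $S_\ell$ lies in $S$, because the other factors have order prime to $\ell$.

Suppose first that $3$ is nonsurjective. The group \texttt{9.27.0.1} is excluded by (C) if $\ell=5$, and by $27\mid s_3$ if $\ell=7$. So $G(3)$ is the normalizer of a Cartan subgroup, and $6\mid s_3$. By Lemma \ref{L:Two}(b), we have $\Delta\not\sim1$ and $k=1$.

Let $3^a$ be the index of $K=S\cap\Gamma(3)$ in $\SL_2(\Z_3)\cap\Gamma(3)$. Then $288\cdot3^a$ divides $i(E)$, and so does $576\cdot3^a$ in the split case. Thus either $a=0$, or $a=1$ and $G(3)$ is nonsplit. In the latter case $K\bmod9$ contains the only $G(3)$-stable plane in $\sl_2(\F_3)$, namely the $\F_9$-antilinear maps. So $K$ is always $3$-full. The elements of order $3$ in $S_2$ lift to elements of $S$ that are trivial modulo $3\ell$. By Lemma \ref{L:Two}(a), the level divides $3\ell$.

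Therefore $\ell=7$ and $x_{21}(v)$ is isolated, of degree at most $5$. Since $x_3(v)$ has even degree and $x_7(v)$ has odd degree, $x_7(v)$ is rational and $\deg x_{21}(v)\mid4$. The twist of $E$ on which $v\bmod7$ is rational then has a point of order $21$ over a quartic field, contrary to (E).

So $3$ is surjective. We claim that the stabilizer of $(v_2,v_\ell)$ is transitive on $V_3$. The chief factor $\sl_2(\F_3)$ does not occur in $G_2\times G_\ell$, so $N_3$ is $3$-full. If $N_3\bmod3$ contains the quaternion group $Q_8$, the claim follows.

Otherwise the map $G\to\mathrm{PGL}_2(\F_3)\cong\mathfrak S_4$ kills $N_3$. Since $\mathfrak S_4$ has trivial center and order prime to $\ell$, it factors through $G_2$. Then $\Delta\sim-3$ and $12\mid h$, so $k=1$ and $G_2=\GL_2(\Z_2)$. The induced map from $\Gamma(2)$ onto the normal Klein four-group of $\mathfrak S_4$ is the projection to $M_2(\F_2)/\F_4$. In a basis beginning with $v_2$, this four-group is therefore generated by the images of
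\[
\tau=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)\qquad\text{and}\qquad\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right).
\]
Any lifts of these two images to $\GL_2(\F_3)$ generate $Q_8$. So it suffices to lift $\tau$ and $\sigma$ to the stabilizer of $S_\ell v_\ell$ in $G$. This stabilizer is the kernel of a diagonal character $\psi:G\to\F_\ell^\times$.

Both $\tau$ and $-I$ lift to $S\subseteq\ker\psi$. Multiplying the latter lift by $-I\in G$ gives an element with trivial $2$-component and $\psi=-1$. Thus $\sigma$ lifts to $\ker\psi$, unless $\ell=5$ and $\psi^2$ is a character of $G_2$ that is nontrivial on $\sigma$. Such a character cuts out $\Q(\sqrt D)$ with $D\in\{-1,-2,3,6\}$. None of these fields lies in a cyclic quartic field, so the claim holds.

We may now ignore the prime $3$. If $\Delta\sim1$, then the level divides $2\ell$ by Lemma \ref{L:Two}. If $\Delta\not\sim1$ and $k=1$, then it divides $\ell$. If $k\ge2$, then $\ell=7$ by (C) and $s_2\le32$ by (B). Moreover $\Delta\not\sim-1$ by (F) and Lemma \ref{L:Two}(d), since the kernel of the $7$-isogeny is pointwise defined over $\Q(3^\infty)$. So $G(2^k)$ is the whole normalizer. The $S_2$-orbits are stable under $-I$, and $G$ permutes them transitively through a $2$-group. The stabilizer of $\pm S_7v_7$ has odd index, so it also permutes them transitively. The level then divides $7$.

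\subsection{A $3$-isogeny and no $2$-isogeny}
Here $S_3$ is pro-$3$, and the only nontrivial quadratic character of $G_3/\{\pm I\}$ is the character $\chi_{-3}$ of $\Q(\sqrt{-3})$. So $h\in\{1,3\}$, and $h=3$ forces $\Q(E[2])\subseteq\Q(E[3^\infty])$ and $\Delta\sim-3$.
\begin{itemize}
\item $\Delta\sim1$: Then $h=1$ and $12\mid s_2$, so $s_3\in\{8,72\}$. By Lemmas \ref{L:Borel} and \ref{L:Two}, the level divides $18$.
\item $h=3$: By \eqref{E:Nine} and Lemma \ref{L:Borel}(b), $s_3\in\{8,72\}$. By Lemma \ref{L:Two}, $s_2=2$ or $8\mid s_2$, so $216s_2\notin\I$ and $s_3=8$. The orbits of $S\cap\SL_2(\Z_3)$ have measure at least $1/24$, and none is stable under $-I$. On the other hand, $S_2\cap\Gamma(2)\subseteq S$ moves $v_2$ to $-v_2$, so $(v_2,-v_3)\in Gv$. As $G_2$ is transitive, $\lambda(v)\le12$.
\item $\Delta\not\sim1$ and $h=1$: If $k=1$, then the level is a power of $3$. Otherwise $k=2$, since $\I$ contains no power of $2$ above $128$ and no multiple of $32\cdot72$. If $s_3=8$, then the level divides $12$. If $s_3\ne8$, then $\Delta\not\sim-1$, for otherwise \eqref{E:Nine} and Lemmas \ref{L:Borel}(b) and \ref{L:Two}(d) would give a point of order $36$ over $\Q(3^\infty)$. So $S_2$ has two orbits, each stable under $-I$, which $G$ permutes through the character of the real field $\Q(\sqrt{-\Delta})$. This character is neither trivial nor $\chi_{-3}$, so it is nontrivial on $N_2$. Hence $N_2$ is transitive and the level is a power of $3$.
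\end{itemize}

\subsection{A $10$-isogeny}
Here $288\mid i(E)$, so $3$ is surjective. The other factors have order prime to $3$, so $\SL_2(\Z_3)\subseteq S$ and $h=1$. The curve $X_0(10)$ has a parameter $t$ with
\[
r=\frac{t^5(t-4)}{16(t+1)},\qquad r+4=\frac{(t^2+4)(t^2-2t-4)^2}{16(t+1)}.
\]
The curves $\pm y^2=(t+1)(t^2+4)$ and $\pm y^2=t(t+1)(t-4)$ have conductors $20$, $40$ or $80$ and rank $0$. Their rational points all lie above the cusps $t=-1,0,4,\infty$. Applying this to $E$ and $E'$ shows that none of $\pm B$, $\pm B'$, $\pm BB'$ is a square.

By Lemma \ref{L:Four}, and because $\sqrt{-1}\notin\Q(E[2])$, we have $W_2=M_2(\F_2)$. Taking commutators shows that $S_2$ is $4$-full. So the level divides $20$, and $x_{20}(v)$ is isolated. Its degree is prime to $3$ and at most the genus $3$, contrary to (E).

\subsection{A $6$-isogeny}
Here $h=1$. Suppose first that $s_3\ne8$. Then $i(E)=864$, $S_2=S^0$, and $S_3$ is $9$-full. Neither $B$ nor $B'$ is a square, since otherwise $-I\notin S_2$. Let $\chi$ be the character permuting the two $S^0$-orbits of the type of $v_2$. If $\chi$ is nontrivial on the stabilizer of $v_3$, then the level divides $18$. Otherwise $\chi$ factors through $G_3/\{\pm I\}$, so $\chi=\chi_{-3}$. By \eqref{E:Nine}, applied to $E$ or $E'$, the isogeny class contains no cyclic $9$-isogeny. Lemma \ref{L:Borel}(b) then shows that $\chi_{-3}$ is nontrivial on the stabilizer, a contradiction.

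So $s_3=8$, and $S_3$ is $3$-full. The curve $X_0(6)$ has a parameter $t$ with
\[
r=-\frac{(t+1)^3(9t+1)}{16t^3}.
\]
The curves $\pm y^2=t(t+1)(9t+1)$ have conductors $24$ and $48$ and rank $0$. Their non-cuspidal rational points have $t=\pm1/3$, which are CM. Thus $BB'\not\sim\pm1$ for every choice of $T$ on every curve in the isogeny class.

It follows that Lemma \ref{L:Four} applies to $E$, or to $E'$ if $B\sim\pm1$. Call this curve $E_0$. Squares in $G_3$ are pro-$3$ elements, so $N_2$ contains all squares in $G_2$. Those of the elements $I+2X$ with $X\in\sl_2(\F_2)$ generate $I+4\sl_2(\F_2)$ modulo $8$. So $N_2$ is $4$-full on the Tate module of $E_0$.

This module contains the Tate module of $E$ with index at most $2$, and one of $v_2$ and $v_2/2$ is primitive in it. Hence $N_2v_2$ contains $5v_2$ and the whole class of $v_2$ modulo $8$. So the level divides $24$, the point $x_{24}(v)$ is isolated, and so is its image on $X_H(24)$ for $H=\{\pm1,\pm11\}$. This curve has genus $1$, so the image is rational. It gives a rational cyclic $24$-isogeny, which does not exist.

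\subsection{A $2$-isogeny and no isogeny of odd degree}
If $3$ is surjective, then $\SL_2(\Z_3)\subseteq G$ and the level is a power of $2$. By (C), we may assume that $G(3)$ is the normalizer of a Cartan subgroup. If $W_3$ consisted of scalars, then $12\cdot162$ would divide $i(E)$. So $G_3\cap\Gamma(3)$, which lies in $N_3$, is $3$-full by Lemma \ref{L:Irred}. To study orbits we may therefore regard $G$ as a pro-$2$ subgroup of $G_2\times G(3)$.

We shall show that a vector $v$ with $v_2$ of type I has $\lambda(v)\le24$ and gives no isolated point. This suffices, because the isogeny $E\to E'$ takes type II to type I and doubles $\lambda$. So let $v_2$ have type I.

Since $j(E)$ is a cube, $r=4u^3$ with $u\in\Q$. Thus $B\sim u^3+1$ and $BB'\sim u$. The values $u=-1,2,-4$ are CM. By \eqref{E:Cube}, applied to $E$ and $E'$, we have $B,B'\not\sim\pm1,\pm3$. For a suitable choice of $\sqrt B$, the lines spanned by $v_2$ modulo $4$ and modulo $8$ are defined over
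\[
K_0=\Q(\sqrt B)\qquad\text{and}\qquad K_1=K_0(\sqrt\delta),\qquad\text{where }\delta=\sqrt B\,(A+2\sqrt B).
\]
The element $\delta$ has trace $4B$ and norm $-BB'$. We claim that
\begin{equation}\label{E:Delta}
\text{none of $\pm\delta$, $\pm B'\delta$ is a square in $K_0$.}
\end{equation}
If $u\not\sim-1$, this follows by taking norms. If $u=-w^2$, then modulo squares in $K_0$ we have $B'\equiv-1$ and $\delta\equiv1+w^3\equiv1-w^3$, and the claim follows from \eqref{E:Cube}. We also see that the quadratic subfields of $K_1$ are $K_0$ and, when $u=-w^2$, the two fields $\Q(\sqrt{1\pm w^3})$. None of them is $\Q(\sqrt{-3})$.

Take a basis beginning with $v_2$, and let $G^1$ be the stabilizer of $v_2\bmod4$. On an element of $G^1$ with $2$-component $\left(\begin{smallmatrix}a&b\\4c&d\end{smallmatrix}\right)$, the Kummer characters of $\delta$, $B'$ and $-1$ are given by $c\bmod2$, $b\bmod2$ and $d\bmod4$. By \eqref{E:Delta}, there is $g\in G^1$ with $c$ odd, $b$ even and $d\equiv1\pmod4$. The lower left entry of $g^{2^m}$ has valuation exactly $m+2$. Hence
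\begin{equation}\label{E:Odo}
\overline{\langle g^{2^m}\rangle}\text{ is transitive on the lines congruent to $\Z_2v_2$ modulo $2^{m+2}$},
\end{equation}
and $g^2v_2\equiv v_2\pmod8$. In particular, $G$ is transitive on the lines of type I. Let $P\subseteq G$ be the stabilizer of the line $\Z_2v_2$, acting on it by a character $\alpha$. Then $\lambda(v_2)=3e$, where $e=[\Z_2^\times:\alpha(P)]$.

If $u\not\sim1$, then $B'$ is not a square in $K_0$, so some $g'\in G^1$ has $b$ and $c$ odd. Then $g'^2v_2\equiv5v_2\pmod8$. By \eqref{E:Odo},
\begin{equation}\label{E:Five}
\text{if $u\not\sim1$, then $P$ contains a product of squares on which $\alpha\equiv5\pmod8$.}
\end{equation}
Since $\alpha(-I)=-1$, this gives $e=1$. We now distinguish two possibilities.

\medskip\noindent\emph{The case $e>1$.} Here $u\sim1$, so $r=s^2$ with $s\in\Q$. Choosing the sign of $s$ suitably, $E$ is a twist over $K_0$ of $y^2=x(x+1)(x+\xi^2)$, where $\xi^2+s\xi-1=0$, and $v_2\bmod4$ is a $K_0$-rational point with $x=\xi$ on this twist. Its halves are defined over $K_0(\sqrt\xi,\sqrt{\xi+1})$.

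As $e>1$, \eqref{E:Odo} shows that these halves are not all conjugate. So one of $\xi$, $\xi+1$ and $\xi^2+\xi$ is a square in $K_0$. Their norms are $-1$, $-s$ and $s$. Hence $r$ is a fourth power, and $r^{1/8}\in\Q^{\rm ab}$.

As a modular function, $r^{1/8}=2\eta(2\tau)^3/\eta(\tau)^3$. It has level $16$, and $\tau\mapsto\tau+1$ multiplies it by a primitive eighth root of unity. Consequently $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in S_2$ implies $8\mid b$. Moreover, $v_2\bmod4$ is defined on $E$ over $\Q(\sqrt{A+2\sqrt B})$, which is cyclic because $BB'\sim1$. So $S$ fixes $v_2\bmod4$, and $S_2v_2$ has measure at most $1/(12e)$.

The orbit--stabilizer formula now gives $s_2\ge8\cdot12e$, and $s_2$ is $3$ times a power of $2$. We have $i(E)=s_2\,[\SL_2(\Z_3):S\cap\SL_2(\Z_3)]$, and the second factor is divisible by $6$. Thus $i(E)=1152$, $e=2$, and $S$ contains the full preimage in $\SL_2(\Z_3)$ of a cyclic group of order $4$. The orbits of that preimage have measure $1/2$, so $\lambda(v)\le6\cdot2$.

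\medskip\noindent\emph{The case $e=1$.} Let $U=\ker\alpha$ be the stabilizer of $v_2$, and let $\bar v=v_3\bmod3$. Then $\lambda(v)=24/|U\bar v|$. So we may assume that $U$ fixes $\bar v$ and $\lambda(v)=24$. There is then a $G$-equivariant map $f$ from the vectors of type I to $E[3]$ with $f(v_2)=\bar v$.

We first show that $U$ acts nontrivially on $E[3]$. If $u\sim1$, then $B$ and $B'$ are positive, so complex conjugation has an eigenvector of type I. Hence $U$ contains an element of determinant $-1$. If $u\not\sim1$ and $U$ acted trivially, then $\chi_{-3}$ would be trivial on $P$ by \eqref{E:Five}. But by \eqref{E:Odo}, a quadratic character that is trivial on $P$ cuts out a subfield of $K_1$, and $\sqrt{-3}\notin K_1$.

So $U$ acts on $E[3]$ through a reflection fixing $\bar v$. As $P$ normalizes $U$, it preserves the line $\F_3\bar v$. Therefore
\[
f(zv_2)=\nu(z)\bar v\qquad(z\in\Z_2^\times)
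\]
for a quadratic character $\nu$ modulo $8$ with $\nu(-1)=-1$.

Next we show that $g^4$ acts trivially on $E[3]$. If not, then $g$ has order $8$ modulo $3$ and lies outside the split Cartan normalizer, which has index $2$ in $G(3)$. Writing $j(E)=\gamma^3$ with $\gamma=4(4u^3+1)/u$, this subgroup cuts out
\[
\Q\big(\sqrt{\gamma^2+12\gamma+144}\big)=\Q\big(\sqrt{u^2-u+1}\big).
\]
It contains the image of $P$, because $P$ preserves a line in $E[3]$. So the displayed field is a subfield of $K_1$ other than $K_0$. Hence $u=-w^2$ and $1+w^2+w^4\sim1+w^3$ for a suitable sign of $w$. Then $x=w+1$ gives a rational point on $y^2=x^3-x^2+x$. This curve has conductor $24$ and Mordell--Weil group $\Z/4\Z$, which forces $w\in\{-1,0\}$, a contradiction.

By \eqref{E:Odo}, every vector congruent to $v_2$ modulo $16$ has the form $zg^{4m}v_2$ with $m\in\Z_2$ and $z\equiv1\pmod8$. So $f$ is constant on this class, and the level divides $48$. The point $x_{24}(v)$ has degree at least $d(24)/24=8$, which exceeds the genus $5$. Thus $x_{48}(v)$ is isolated, and its degree is $d(48)/24=32$.

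Let $H=\{z\in(\Z/48\Z)^\times:\nu(z)\equiv z\pmod3\}$, a subgroup of index $2$. By Lemma \ref{L:Crit}(c), the image of $x_{48}(v)$ on $X_H(48)$ is isolated, of degree $8$. The curve $X_0(48)$ has genus $3$ and no elliptic points. Since $H$ is defined modulo $24$, the double cover $X_H(48)\to X_0(48)$ can ramify only at the four cusps with denominator $4$ or $12$. So $X_H(48)$ has genus at most $7$. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{T:degree}}\label{S:Degree}

Suppose that $x_n(v)$ is isolated, $4\nmid\deg x_n(v)$ and $j(E)\notin\J$. By Theorem \ref{T:main}, every $G(\ell)$ is irreducible. By (A), $n$ has an odd prime factor $\ell$. The size of the orbit $Gv\bmod\ell$ divides $2\deg x_n(v)$, so it is not divisible by $8$.

We use the known description of the groups $G(\ell)$; see \cite{ZyImages} and \cite{BPR,BDMTV}. All orbits have size divisible by $8$ if $G(\ell)$ is surjective or exceptional, since it then contains $Q_8\subseteq\SL_2(\F_\ell)$. The same holds if $G(\ell)$ has index $1$ or $3$ in a nonsplit Cartan normalizer, or is the split Cartan normalizer modulo $5$. Apart from $j=3^3\cdot5\cdot7^5/2^7$, which occurs in conductor $2450$, the only other possibility is that $\ell\in\{3,7\}$ and $G(\ell)$ is the whole split Cartan normalizer.

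Let $D_\ell$ be the quotient of $G(\ell)$ by its normal Sylow $3$-subgroup. It is dihedral of order $8$, its center is generated by $-I$, and its unique cyclic subgroup of order $4$ cuts out $\Q(\sqrt{-\ell})$. It acts faithfully on a four-element quotient of $Gv\bmod\ell$. Since $Gv\bmod n$ has size four times an odd number, the orbits of $N=\ker(G\to D_\ell)$ on it have odd size.

If $21\mid n$, it follows that $N$ maps trivially to both $D_3$ and $D_7$. These are then the same quotient of $G$, which is impossible as $\Q(\sqrt{-3})\ne\Q(\sqrt{-7})$.

Suppose that $4\mid n$, and let $\bar N$ be the image of $N$ in $G(4)$. The normal $2$-subgroup $\bar N\cap\Gamma(2)$ has orbits of odd size on $Gv\bmod4$, and this set spans $E[4]$. So $\bar N\cap\Gamma(2)$ is trivial. Thus $-I\notin\bar N$, and $G(4)/\bar N\cong D_\ell$. Also $\bar N$ contains $\omega$ and embeds in $\mathfrak S_3$, so $G(4)$ normalizes $\langle\omega\rangle$. Comparing orders, $G(4)$ is the whole nonsplit Cartan normalizer and $\bar N=\langle\omega\rangle$. But the cyclic subgroup of order $4$ in $G(4)/\langle\omega\rangle$ cuts out $\Q(\sqrt{-1})$, again a contradiction.

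Hence $n$ divides $2\ell^b$ for some $b$. By Lemma \ref{L:Irred}, $\lambda(v_\ell)\le(\ell+1)/2\le4$. There are three points of order $2$, so $\deg x_n(v)\ge d(n)/12$. This contradicts Lemma \ref{L:Crit}(a). \qed

\end{document}
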